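\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{The highest Curie temperature for an Ising model on planar lattices with coordination number five}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Curie temperature of the ferromagnetic Ising model on a periodic planar lattice with at most five neighbours per site never exceeds $2.92626\ldots$ $[J/k_B]$, whatever the size of the unit cell.
This value is reached only on the Archimedean lattice $(3^2,4,3,4)$.
The best earlier bound was $2.96615$ $[J/k_B]$, and sharp bounds were known only for coordination numbers three, four and six.
\end{abstract}

\maketitle

\section{Introduction}

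The ferromagnetic Ising model (IM) assigns to spins $S_i=\pm1$ the energy
\begin{equation}
E=-J\sum_{(i,j)}S_iS_j,\qquad J>0,
\end{equation}
with one term for each bond of a lattice.
The spontaneous magnetisation is positive below the Curie temperature $T_C$ and zero above it.
Here a \emph{lattice} is a connected graph drawn in the plane with straight non-crossing bonds.
It is invariant under two independent translations and has finitely many sites per unit cell.
Its faces are simple polygons, not necessarily convex.
We write $z$ for its largest coordination number, and we identify lattices which are isomorphic as plane graphs.

The Curie temperature of planar lattices has been
\begin{itemize}
\item estimated by Monte Carlo simulation for Archimedean lattices (AL) by Malarz, Zborek and Wr\'obel \cite{mzw}, who stressed that the dimension and $z$ do not fix $T_C$;
\item computed exactly for all AL \cite{urumov,codello,pierre}, and characterised for every periodic lattice \cite{li,cdc};
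\item bounded in terms of $z$ alone, by
\begin{equation}
\tanh(J/k_BT_C)\ge\tan(\pi/2z),
\label{old}
\end{equation}
which follows from a norm estimate of Lis \cite{lis14} and was proved in this form by Joseph and Boettcher \cite{jb};
\item maximised asymptotically by Sch\"urmann \cite{sch}, who found the growth $\sqrt{ez}\,J/k_B$ for $z\to\infty$ and disproved a bound conjectured in Ref.~\cite{jwb}.
\end{itemize}

The bound \eqref{old} is attained for $z=3,4,6$.
For every other $z\ge3$, finding the lattice with the highest $T_C$ was left open in Refs.~\cite{jb,sch}.
In the survey of 236 lattices in Ref.~\cite{jb}, the best one with $z=5$ was the snub square, or Shastry--Sutherland, lattice $(3^2,4,3,4)$.
The symbol lists the sizes of the faces round a site.

In this paper the case $z=5$ is solved.
Let $\theta_*=0.6357336\ldots$ be the root in $(0,\pi/2)$ of
\begin{equation}
\sqrt2\,\sin\theta_*+\tan(\theta_*/4)=1 .
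\label{star}
\end{equation}

\begin{theorem}
Every lattice with $z\le5$ satisfies
\[
k_BT_C/J\le 1/\operatorname{artanh}\tan(\theta_*/2)=2.92626\ldots
\]
Equality holds if and only if the lattice is $(3^2,4,3,4)$.
\end{theorem}

The value of $T_C$ on this one lattice is known \cite{urumov,codello}.
What is new is that no other lattice reaches it.

Several of our tools come from earlier work.
The corner equations below are the propagation equations of Ising fermions \cite{mercat,chelkak}, and the angles are those of the kites in the circle patterns of Lis \cite{lis19}.
The forms $Q_x$ are related to the discrete primitive of the squared fermionic observable \cite{cs,chelkak}.
Lemma~\ref{zero} is a real-valued counterpart of the properness of periodic s-embeddings \cite{chelkak,klrr}.
The last step uses the discharging method of graph theory \cite{cw}.
The only fact about the IM needed for the theorem is the criterion of Ref.~\cite{cdc}.
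All decimals are values of explicit elementary expressions.

\section{Results of the calculations}

\begin{table}[h]
\caption{The highest $T_C$ $[J/k_B]$ for a given $z$, and the lattice which attains it.}
\label{tab-max}
\begin{ruledtabular}
\begin{tabular}{lllll}
$z$ & lattice & bound \eqref{old} & maximum & Ref.\\
\hline
3 & $(6^3)$ & 1.51865 & 1.51865 & \cite{lis14,jb}\\
4 & $(4^4)$ & 2.26919 & 2.26919 & \cite{lis14,jb}\\
5 & $(3^2,4,3,4)$ & 2.96615 & {\bf 2.92626} & Theorem 1\\
6 & $(3^6)$ & 3.64096 & 3.64096 & \cite{lis14,jb}\\
\end{tabular}
\end{ruledtabular}
\end{table}

The maxima are collected in Tab.~\ref{tab-max}.
The proof runs as follows.
At $T_C$ a linear system has a periodic solution, which satisfies the quadratic identity \eqref{identity}.
We bound each term of this identity from below, and then redistribute the bounds among the bonds so that every total is non-negative.

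Throughout, $t=\tanh(J/k_BT)=\tan(\theta/2)$ with $0<\theta<\pi/2$.

\subsection{The critical point}

Cimasoni and Duminil-Copin (Ref.~\cite{cdc}, Theorem 1.1 and Sec.~2) proved the following, for any choice of the unit cell.
The equality $T=T_C$ holds if and only if the Kac--Ward system
\begin{equation}
\psi(e)=t\sum_{e'}e^{i\alpha(e,e')/2}\,\psi(e')
\label{kw}
\end{equation}
has a non-zero periodic solution on oriented bonds.
The sum runs over the bonds $e'$ which continue $e$ without backtracking, and $\alpha(e,e')\in(-\pi,\pi)$ is the turning angle.

We rewrite \eqref{kw} in terms of \emph{corners}, i.e.\ incident pairs of a site and a face.
At a site with $q$ neighbours, list the outgoing bonds $e_j$, $j\in\mathbb Z$, by increasing direction $\alpha_j$, with $\alpha_{j+q}=\alpha_j+2\pi$.
Put $\xi_j=e^{i\alpha_j/2}\psi(e_j)$, so that $\xi_{j+q}=-\xi_j$.
To the corner between $e_j$ and $e_{j+1}$ assign $X^{(j)}=\xi_{j+1}+\dots+\xi_{j+q}$.
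Then
\[
X^{(j-1)}-X^{(j)}=2\xi_j,\qquad X^{(j-1)}+X^{(j)}=2(\xi_{j+1}+\dots+\xi_{j+q-1}).
\]
The variable $X$ depends on the corner and on the direction of its bisector, and it changes sign when this direction increases by $2\pi$.

Take a bond from $v$ to $v'$ with direction $\alpha$.
Let $X_0,X_1$ belong to the corners at $v$ on its right and on its left, with directions within $\pi$ of $\alpha$.
Let $X_2,X_3$ belong to the corners at $v'$ on its left and on its right, with directions within $\pi$ of $\alpha+\pi$.
Put $X_4=-X_0$.
Equation \eqref{kw} for the two orientations of the bond reads $X_2-X_3=t(X_0+X_1)$ and $X_1-X_0=t(X_2+X_3)$.
Equivalently,
\begin{equation}
X_1=X_0\cos\theta+X_2\sin\theta,\qquad X_2=X_1\sin\theta+X_3\cos\theta .
\label{prop}
\end{equation}
One counterclockwise turn round a bond, a site or a face increases the direction by $2\pi$, and so reverses the sign of $X$.

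The coefficients in \eqref{prop} are real.
From now on $T=T_C$, and $X$ is a non-zero real periodic solution.
Sums run over one unit cell, taken so large that every closed face is embedded in the quotient torus.

\subsection{Sinusoids on sites and faces}

Give the faces periodic \emph{radii} $R_f>0$, and put $Y_c=X_c/\sqrt{R_f}$ for each corner $c$ of $f$.
For a bond with radius $R$ on its left and $R'$ on its right, put $\lambda=\frac12\ln(R'/R)$ and define
\begin{equation}
\cos A=\cos\theta\cosh\lambda,\quad \sin\eta=\cot\theta\sinh\lambda,\quad
B=\tfrac\pi2-A+\eta,\quad D=\tfrac\pi2-A-\eta .
\label{angles}
\end{equation}
For the radii used below, $A$, $B$ and $D$ lie in $(0,\pi/2)$.
It follows from \eqref{angles} that
\[
\sin A=\sin\theta\cos\eta,\quad \sin B=e^{\lambda}\cos\theta\cos\eta,\quad
\sin D=e^{-\lambda}\cos\theta\cos\eta,\quad \sin(A+B)=\cos\eta .
\]
Hence \eqref{prop} becomes
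\[
Y_1\sin(A+B)=Y_0\sin B+Y_2\sin A,\qquad Y_2\sin(A+B)=Y_1\sin A+Y_3\sin B .
\]
These relations say that $Y_0,\dots,Y_4$ are the values of a single sinusoid $\sqrt{N_e}\cos(\tau-\gamma_e)$ at $\tau=0,\ A,\ A+B,\ 2A+B,\ \pi$.
This defines a number $N_e\ge0$ for each bond $e$.

Sites and faces will both be called \emph{cells}.
The four consecutive arcs, of lengths $A,B,A,D$, are assigned to $v$, the left face, $v'$ and the right face.
Let $\varphi_{x,e}$ be the length of the arc which the bond $e$ assigns to the cell $x$, and let $\Theta_x=\sum_e\varphi_{x,e}$.
Gluing these pieces of sinusoids counterclockwise round $x$ gives a continuous function $y_x$ with
\[
y_x(\tau+\Theta_x)=-y_x(\tau).
\]
On the arc of $e$ we have $y_x^2+y_x'^2=N_e$.
At a corner $c$ the derivative $y_x'$ has a jump $g_c$.
The site and the face of $c$ pass through the same two sinusoids at $c$, in opposite orders, so $g_c^2$ is the same for both.
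Put
\[
Q_x=\int_0^{\Theta_x}(y_x'^2-y_x^2)\,d\tau,\qquad G_x=\sum_{c\in x}g_c^2,\qquad G=\sum_vG_v=\sum_fG_f .
\]

An arc of length $\varphi$ with midpoint $m$ contributes $-N_e\sin\varphi\,\cos2(m-\gamma_e)$ to $Q_x$.
The four arcs of a bond fill an interval of length $\pi$, so $\sum_vQ_v+\sum_fQ_f=0$.
The midpoints of its two face arcs differ by $\pi/2$, and $R\sin B=R'\sin D$, so $\sum_fR_fQ_f=0$.
Subtraction gives
\begin{equation}
\sum_vQ_v+\sum_f(1-R_f)\,Q_f=0 .
\label{identity}
\end{equation}

\begin{lemma}\label{zero}
Every $N_e$ is positive, and every $y_x$ has exactly one zero in $[0,\Theta_x)$.
\end{lemma}

\begin{pf}
To each bond attach the quadrangle whose vertices are its four cells and whose sides are its four corners.
These quadrangles tile the torus.
Every side joins a site to a face, and no two sides join the same pair.

Call a quadrangle active if $N_e>0$.
Its sinusoid then has exactly one zero modulo $\pi$.
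Give this zero to the cell whose arc contains it.
If it falls on a corner, give one half to each of the two cells of that corner.

Let $\Sigma$ be the union of the active quadrangles, where a cell is split into several vertices if the active quadrangles round it form several fans.
Then $\Sigma$ is homeomorphic to a non-empty subsurface of the torus.
If it has $b$ boundary circles, its Euler characteristic satisfies $\chi\ge-b$, because each component has genus at most one.

Let $\Sigma$ have $F$ quadrangles, $V$ vertices and $\ell$ boundary sides.
An interior vertex receives at least one zero, since $y_x$ is continuous and antiperiodic.
A boundary vertex receives at least two halves, since $Y$ vanishes on every boundary side.
Thus $F\ge V$.
There are $2F+\ell/2$ sides, and each boundary circle has at least four of them.
Therefore
\[
-b\le\chi=V-F-\ell/2\le-2b .
\]
So $b=0$ and $\Sigma$ is the whole torus.
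Then $V=F$, and every cell receives exactly one zero.
\end{pf}

In particular, if $G=0$ then every $y_x$ is a pure sinusoid, and $\Theta_x=\pi$ for all cells.

\subsection{Equal radii}

Wirtinger's inequality states that $\int_0^\Theta y'^2\ge(\pi/\Theta)^2\int_0^\Theta y^2$ whenever $y(\tau+\Theta)=-y(\tau)$.
Equality holds only for sinusoids of frequency $\pi/\Theta$.
It gives a short proof of the known bound \eqref{old}, and it identifies the cases of equality, as suggested in Ref.~\cite{jb}.

\begin{proposition}\label{equal}
At $T_C$ one has $\theta\ge\pi/z$.
Equality holds only for $(6^3)$, $(4^4)$ and $(3^6)$.
\end{proposition}

\begin{pf}
Take all $R_f=1$.
Then $A=\theta$, $B=D=\pi/2-\theta$, and $\sum_vQ_v=0$.
If $\theta\le\pi/z$, then $\Theta_v\le\pi$ and $Q_v\ge0$ at every site, so every $Q_v$ vanishes.
Since $y_v\ne0$, this forces $\Theta_v=\pi$ and $G_v=0$.
Hence $\theta=\pi/z$, and every site has $z$ neighbours.
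Because $G=0$, a face with $k$ sides satisfies $k(\pi/2-\pi/z)=\pi$, i.e.\ $(k-2)(z-2)=4$.
\end{pf}

\subsection{Three radii}

Assume from now on that $z\le5$ and $\theta\le\theta_*$.
We must show that $\theta=\theta_*$ and that the lattice is $(3^2,4,3,4)$.
By Proposition~\ref{equal},
\[
0\le\delta\equiv\theta_*-\theta\le\theta_*-\pi/5<0.00742 .
\]

A face is of class 3, 4 or 5 if it is a triangle, a quadrilateral, or \emph{large}, meaning that it has at least five sides.
The \emph{type} of a bond is the pair of classes of its faces.
We choose the radii
\begin{equation}
R_4=1.125,\qquad R_5=1.06,\qquad R_3=R_4e^{-2\lambda_*}=0.8911278,
\qquad\text{where }\sinh\lambda_*=\tan\theta_*\sin(\theta_*/4).
\end{equation}
On a $(3,4)$ bond at $\theta=\theta_*$ this gives $\eta=\theta_*/4$.
By \eqref{star}, $\sin A=\sin\theta_*\cos(\theta_*/4)=\sin[(\pi-\theta_*)/4]$.
So the arcs of such a bond are exactly $(\pi-\theta_*)/4$ for the sites, $\pi/4+\theta_*/2$ for the triangle and $\pi/4$ for the quadrilateral.
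All arcs at $\theta_*$ are listed in Tab.~\ref{tab-arcs}.

\begin{table}[h]
\caption{Lengths of the arcs at $\theta=\theta_*$, from Eq.~\eqref{angles}.}
\label{tab-arcs}
\begin{ruledtabular}
\begin{tabular}{llll}
type of bond & each site & first face & second face\\
\hline
$(3,3)$, $(4,4)$, $(5,5)$ & 0.635734 & 0.935063 & 0.935063\\
$(3,4)$ & 0.626465 & 1.103265 & 0.785398\\
$(3,5)$ & 0.630611 & 1.058189 & 0.822181\\
$(4,5)$ & 0.635133 & 0.895321 & 0.976005\\
\end{tabular}
\end{ruledtabular}
\end{table}

For $\pi/5\le\theta\le\theta_*$ we have $|\sinh\lambda|<0.117$ and $\cos\eta>0.986$.
Hence
\[
1\le\frac{dA}{d\theta}=\frac{\cosh\lambda}{\cos\eta}\le1.03,\qquad
\left|\frac{d\eta}{d\theta}\right|=\frac{|\sinh\lambda|}{\sin^2\theta\cos\eta}\le0.35 .
\]
So, relative to Tab.~\ref{tab-arcs}, site arcs are shorter by between $\delta$ and $1.03\,\delta$, and face arcs are longer by between $0$ and $1.38\,\delta$.
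In particular, the arcs lie in the following ranges:
\begin{equation}
\text{sites: }[0.618,\theta_*],\quad \text{triangles: }[0.935,1.114],\quad
\text{quadrilaterals: }[\pi/4,0.943],\quad \text{large faces: }[0.822,1].
\label{ranges}
\end{equation}

\subsection{Estimates for a single cell}

Put $\kappa=0.135$.
Define the \emph{budget} of a site by $h_v=\pi-\Theta_v$, and that of a triangle or quadrilateral by $h_f=(R_f-1)(\Theta_f-\pi)$.
The next two lemmas show that a cell may divide its budget into \emph{shares} $d_e$, of either sign, among its bonds, with a loss of second order in $d_e$.

\begin{lemma}\label{site}
If $|d_e|\le0.0093$ and $\sum_{e\ni v}d_e\le h_v$, then
\[
Q_v-0.1351\,G_v\ge\sum_{e\ni v}(d_e-12.5\,d_e^2)\,N_e .
\]
\end{lemma}

\begin{pf}
Write $A_e$ for the arcs of $v$.
Rescale the arc of $e$ by the factor $\rho_e=1+d_e/A_e$.
The total length is then at most $\pi$, so Wirtinger's inequality gives $\sum_e\int_e(y'^2/\rho_e-\rho_ey^2)\ge0$.
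Since $\rho-1\ge1-1/\rho$, we obtain
\[
\tilde Q\equiv Q_v-\sum_ed_e'N_e\ge0,\qquad d_e'=\frac{d_eA_e}{A_e+d_e}.
\]
By \eqref{ranges}, $d_e'\ge d_e-1.65\,d_e^2$ and $|d_e'|\le1.016\,|d_e|<0.00945$.

The inequality $\tilde Q\ge0$ holds for every vector $\mathbf Y$ of corner values at $v$, whether or not it comes from a solution of \eqref{prop}.
On an arc of length $A$ with end values $Y,Y'$,
\[
\int(y'^2-y^2)=\frac{(Y^2+Y'^2)\cos A-2YY'}{\sin A}\le(Y^2+Y'^2)\cot\frac A2,\qquad
N=\frac{Y^2+Y'^2-2YY'\cos A}{\sin^2A}\le\frac{Y^2+Y'^2}{1-\cos A}.
\]
Let $M$ and $P$ be the symmetric matrices of the forms $Q_v$ and $\sum_ed_e'N_e$.
Differentiating the first formula gives $(M\mathbf Y)_c=-g_c$.
Each corner lies on two arcs and $A\ge0.618$, so $M\le6.266$ and $\sum_eN_e\le10.82\,|\mathbf Y|^2$.
It follows that $0\le M-P\le6.37$.

Put $S=\sum_ed_e'^2N_e$.
The Cauchy--Schwarz inequality for the positive forms $N_e$ gives $|P\mathbf Y|^2\le10.82\,S$.
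Therefore
\[
G_v=|M\mathbf Y|^2\le\Big(\sqrt{6.37\,\tilde Q}+\sqrt{10.82\,S}\Big)^2
\le\Big(6.37+\frac{10.82}{10.5}\Big)(\tilde Q+10.5\,S)\le\frac{\tilde Q+10.5\,S}{0.1351}.
\]
Thus $Q_v-0.1351\,G_v\ge\sum_e(d_e'-10.5\,d_e'^2)N_e$.
Finally, $1.65+10.5\cdot1.016^2<12.5$.
\end{pf}

For a face with $k$ sides, consider $Z=e^{i\tau}(y+iy')$.
It has a constant value $Z_j$ on the $j$-th arc, with $|Z_j|^2=N_{e_j}$ and $Z_{j+k}=e^{i(\Theta_f-\pi)}Z_j$.
At a corner it jumps by $ig_ce^{i\tau}$.
Integration by parts gives $Q_f=-\sum_cg_cY_c$, and so
\[
Q_f=-\sum_j\operatorname{Im}(\bar Z_jZ_{j+1}),\qquad G_f=\sum_j|Z_{j+1}-Z_j|^2 .
\]
The form
\[
H_f\equiv(1-R_f)\,Q_f+\kappa\,G_f
\]
is therefore diagonal in the orthogonal modes $Z_j=e^{ip_mj}$, where $p_m=(\Theta_f-\pi+2\pi m)/k$ and $0\le m<k$.
Its eigenvalues are $\sigma(p_m)$, with
\begin{equation}
\sigma(p)=(R_f-1)\sin p+2\kappa(1-\cos p).
\label{symbol}
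\end{equation}

\begin{lemma}\label{small}
Let $\Lambda=1/4$ for a triangle and $\Lambda=1/10$ for a quadrilateral.
If $d_e>-\Lambda$ and $\sum_{e\in f}d_e\le h_f$, then
\[
H_f\ge\sum_{e\in f}\frac{d_e}{1+d_e/\Lambda}\,N_e .
\]
\end{lemma}

\begin{pf}
By \eqref{ranges}, $|p_0|\le0.113$ for a triangle and $0\le p_0\le0.158$ for a quadrilateral.
In this range $|R_f-1|\,|p_0|^3/6\le2\kappa(1-\cos p_0)$, so $k\sigma(p_0)\ge k(R_f-1)p_0=h_f$.

For the other modes of a triangle, $\cos p_m\le-0.39$, and $\sigma\ge-0.109+0.27\cdot1.39>1/4$.
For the other modes of a quadrilateral, $\cos p_m\le0.158$, and $\sigma\ge-0.125+0.27\cdot0.842>1/10$.

Let $Z^0$ be the component of $Z$ along the mode $m=0$.
Its modulus does not depend on $j$, so
\[
H_f\ge\sum_j\big(d_{e_j}|Z_j^0|^2+\Lambda|Z_j-Z_j^0|^2\big).
\]
The minimum of the $j$-th term over $Z_j^0\in\mathbb C$ is $d_{e_j}\Lambda|Z_j|^2/(\Lambda+d_{e_j})$.
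\end{pf}

\begin{lemma}\label{large}
For a large face, $H_f\ge0.015\sum_{e\in f}\varphi_{f,e}N_e$.
\end{lemma}

\begin{pf}
Write $\Theta=\Theta_f$ and $y=y_f$.

Suppose first that $\Theta<5$.
By \eqref{ranges}, $k$ is 5 or 6.
Also $p_0\ge0.822-\pi/5>0.19$ and $p_{k-1}-2\pi=(\Theta-3\pi)/k<-0.73$.
On $[0.19,\,2\pi-0.73]$ the function \eqref{symbol} has no interior minimum, and its end values exceed $0.016$ and $0.028$.
Hence $H_f\ge0.016\sum_eN_e$.
This suffices, because $\varphi_{f,e}\le1$.

Suppose now that $\Theta\ge5$, and put $s=5/2$.
By Lemma~\ref{zero} we may shift $\tau$ and change the overall sign so that $y\ge0$ on $[0,\Theta]$.
The intervals $[0,s]$ and $[\Theta-s,\Theta]$ do not overlap, so
\begin{equation}
C\equiv\int_0^\Theta y(\tau)y(\tau+s)\,d\tau\ge-\int_0^sy(\tau)y(\Theta-s+\tau)\,d\tau\ge-\frac12\int_0^\Theta y^2 .
\label{shift}
\end{equation}
Define
\[
\Phi(u)=\frac{\sin u-u\cos u}{2},\qquad
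\nu=\frac{R_5-1}{s\sin s+\cos s+\frac12}=0.050208,\qquad w=-\nu\Big(\cos s+\frac12\Big)=0.015120 .
\]
Let $K(u)=\nu\,\Phi(s-|u|)$ for $|u|\le s$, and $K(u)=0$ otherwise.
The function $\Phi$ solves $(\partial^2+1)^2\Phi=0$, with $\Phi(0)=\Phi'(0)=\Phi''(0)=0$ and $\Phi'''(0)=1$.
Computing the jumps of the derivatives of $K$ at $0$ and $\pm s$ gives
\[
(\partial^2+1)^2K=\nu\big[\delta_s+\delta_{-s}-s\sin s\;\delta_0''-(2\cos s+s\sin s)\,\delta_0\big],
\]
where $\delta_a$ is the Dirac mass at $a$.
Since $y''+y=\sum_cg_c\delta_{\tau_c}$, where $\tau_c$ is the position of the corner $c$, we obtain
\begin{equation}
\sum_{c,c'}g_cg_{c'}K(\tau_c-\tau_{c'})
=\nu\Big(2C+\int_0^\Theta y^2\Big)+(R_5-1)\,Q_f+w\int_0^\Theta(y'^2+y^2).
\label{kernel}
\end{equation}
Here $c$ runs over one period and $c'$ over all corners on the real line.

The kernel $K$ is non-negative and decreases with $|u|$, and consecutive corners are at least $0.822$ apart.
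Using $2|g_cg_{c'}|\le g_c^2+g_{c'}^2$, we bound the left side of \eqref{kernel} by
\[
\nu\,[\Phi(2.5)+2\Phi(1.678)+2\Phi(0.856)+2\Phi(0.034)]\,G_f
\le0.05021\,(1.3007+1.1739+0.1942+0.0001)\,G_f\le\kappa\,G_f .
\]
On the right side of \eqref{kernel}, the first term is non-negative by \eqref{shift}.
The last integral equals $\sum_e\varphi_{f,e}N_e$.
This proves the lemma.
\end{pf}

\subsection{The choice of shares}

In this subsection budgets, shares and $\delta$ are expressed in units of $10^{-3}$.
The coefficient of $N_e$ which a cell supplies through Lemmas~\ref{site}--\ref{large} is called its \emph{yield} on $e$.
For a site, a triangle and a quadrilateral with share $d$, the yields in these units are
\[
W_v(d)=d-0.0125\,d^2,\qquad W_3(d)=\frac{d}{1+d/250},\qquad W_4(d)=\frac{d}{1+d/100}.
\]
A large face yields $15\,\varphi_{f,e}$.

\begin{lemma}\label{shares}
There are shares, satisfying the assumptions of Lemmas~\ref{site} and \ref{small}, for which the four yields on every bond have a non-negative sum.
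\end{lemma}

\begin{pf}
We use the following terms.
\begin{itemize}
\item A bond is \emph{inner}, \emph{mixed} or \emph{outer} if it borders two, one or no triangles.
\item A corner of a triangle is \emph{pure} if both of its bonds are inner.
\item An end of a mixed bond is \emph{open} if the other bond of its triangle at that site is inner, and \emph{closed} otherwise.
The number $u$ of open ends equals the number of inner bonds of the triangle.
\item A corner of a quadrilateral is \emph{locked} if both of its bonds are mixed and closed there.
For a $(3,4)$ bond, $j\le2-u$ denotes the number of locked corners containing it.
\end{itemize}

Let first $\theta=\theta_*$.
The shares are the sums of the following contributions, and are zero where none applies.
\begin{itemize}
\item A site gives $-9.27$ to each outer bond and $-4.2$ to each $(3,5)$ bond.
It gives $-4.635$ to both bonds of each of its pure corners, and $+4.635$ to both bonds of each of its locked corners.
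\item A triangle gives $-6.11$, $0$ or $7.4$ to a mixed bond with $u=0$, $1$ or $2$, and a further $4.8$ if the bond has type $(3,5)$.
It gives $5.45$ to both bonds of each of its pure corners.
\item A quadrilateral gives $6.7(1-u)-3.35j$ to a mixed bond, $12$ to a $(4,4)$ bond and $7$ to a $(4,5)$ bond.
\end{itemize}
Below, $n_{ab}$ is the number of bonds of type $(a,b)$ belonging to the cell considered.

\emph{Budgets of sites.}
The shares of a site lie in $[-9.27,\,4.635]$.
With at most four neighbours, $h_v>590$ and there is nothing to check.

Let $v$ have five neighbours, $n_i$ inner and $n_o$ outer bonds, and $n_p$ pure and $n_l$ locked corners.
The number of mixed bonds at $v$ is even, so $n_i+n_o\ge1$.
Four arcs of length $(\pi-\theta_*)/4$ and one of length $\theta_*$ add up to exactly $\pi$.
Hence Tab.~\ref{tab-arcs} gives
\[
h_v\ge-9.27\,(n_i+n_o-1)-4.2\,n_{35}.
\]
The shares add up to $-9.27\,(n_o+n_p-n_l)-4.2\,n_{35}$.
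So it suffices to show that $n_p-n_l\ge n_i-1$.

If $v$ has a locked corner, the faces round $v$ are, in order, a quadrilateral, a triangle, two non-triangles and a triangle.
Then $n_l=1$ and $n_i=n_p=0$.
Otherwise $n_l=0$.
The inner bonds at $v$ are consecutive, because two separate runs would require six faces.
Thus $n_p\ge n_i-1$.

\emph{Budgets of triangles.}
Two arcs of length $\pi/4+\theta_*/2$ and one of length $\pi/2-\theta_*$ add up to exactly $\pi$.
So a triangle with $u$ inner bonds has
\[
h_f=(18.312\ldots)(u-1)+(4.90\ldots)\,n_{35}.
\]
For $u=0,1,2,3$ its shares add up to $-18.33$, $0$, $18.3$ and $32.7$ respectively, plus $4.8\,n_{35}$.
In each case this is at most $h_f$.

\emph{Budgets of quadrilaterals.}
Here $h_f\ge18.7\,n_{44}+13.7\,n_{45}$.
After the shares of the outer bonds are subtracted, at least $3.35$ remains for each end of an outer bond.
The share of a mixed bond consists of $+3.35$ for each closed end whose corner is not locked, and $-3.35$ for each open end.
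A closed end whose corner is not locked shares that corner with an open end, or with an end of an outer bond.
So the total does not exceed $h_f$.

\emph{Yields.}
The functions $W$ are increasing and concave in the range used, and they vanish at $0$.
An inner bond belongs to at most two pure corners of any one cell.
So each pure corner containing it yields at least $W_3(10.9)/2>5.22$ through the triangle, and at least $W_v(-9.27)/2>-5.18$ through the site.
The sum on an inner bond is therefore non-negative.
All other bonds are covered by Tab.~\ref{tab-yield}.

\begin{table}[h]
\caption{Lower bounds for the sum of the four yields on mixed and outer bonds at $\theta=\theta_*$, in units of $10^{-3}$.}
\label{tab-yield}
\begin{ruledtabular}
\begin{tabular}{llll}
bond & faces & sites & sum\\
\hline
$(3,4)$, $u=0$, $j=0$ & $W_3(-6.11)+W_4(6.7)$ & $0$ & $0.016$\\
$(3,4)$, $u=0$, $j=1$ & $W_3(-6.11)+W_4(3.35)$ & $W_v(4.635)$ & $1.34$\\
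$(3,4)$, $u=0$, $j=2$ & $W_3(-6.11)$ & $2W_v(4.635)$ & $2.46$\\
$(3,4)$, $u=1$, $j=0$ & $0$ & $0$ & $0$\\
$(3,4)$, $u=1$, $j=1$ & $W_4(-3.35)$ & $W_v(4.635)$ & $0.90$\\
$(3,4)$, $u=2$, $j=0$ & $W_3(7.4)+W_4(-6.7)$ & $0$ & $0.006$\\
$(3,5)$ & $W_3(-1.31)+15\cdot0.822$ & $2W_v(-4.2)$ & $2.17$\\
$(4,4)$ & $2W_4(12)$ & $2W_v(-9.27)$ & $0.74$\\
$(4,5)$ & $W_4(7)+15\cdot0.975$ & $2W_v(-9.27)$ & $0.47$\\
$(5,5)$ & $2\cdot15\cdot0.935$ & $2W_v(-9.27)$ & $7.36$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{The case $\theta<\theta_*$.}
Now $0<\delta<7.42$.
The budget of a site rises by at least $\delta$ per bond.
The budget of a triangle falls by at most $1.38(1-R_3)\,\delta<0.16\,\delta$ per bond.
The budgets of quadrilaterals and the yields of large faces do not fall.

Add $\delta/4$ to every share of a site, and subtract $0.16\,\delta$ from every share of a triangle.
All budgets are still respected.
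The shares of sites stay in $[-9.27,\,6.5]$, where $W_v'\ge0.83$.
The shares of triangles stay above $-7.3$, where $W_3'\le1.07$.
A bond has two sites and at most two triangles, so its sum changes by at least $2\,(0.83/4-1.07\cdot0.16)\,\delta>0$.
\end{pf}

\subsection{Proof of Theorem 1}

Since $\sum_vG_v=\sum_fG_f=G$, the identity \eqref{identity} can be written as
\[
0=\sum_v(Q_v-0.1351\,G_v)+\sum_fH_f+0.0001\,G .
\]
By Lemmas~\ref{site}--\ref{shares}, the first two sums together are at least a combination of the $N_e$ with non-negative coefficients.
Hence $G=0$.
By Lemma~\ref{zero}, $\Theta_x=\pi$ for every cell.

A large face has $\Theta_f\ge5\cdot0.822>\pi$, so there are no large faces.
There is at least one quadrilateral, because a triangulation of the torus has mean coordination number six.
A quadrilateral has $\Theta_f=\pi$ only if $\theta=\theta_*$ and all of its bonds are mixed.
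This proves the inequality of the theorem, and it shows that there are no outer bonds.

The condition $\Theta_v=\pi$ now forces every site to have four mixed bonds and one inner bond.
So the faces round each site are $3,3,4,3,4$, in this order.
Replace all faces by regular polygons with unit sides.
The result is a complete, simply connected, flat surface, i.e.\ an edge-to-edge tiling of the plane with this single type of vertex.
Such a tiling is unique \cite{gs}, and it is the lattice $(3^2,4,3,4)$.

Conversely, take this lattice at $\theta=\theta_*$.
The arcs add up to $\pi$ round every bond, site and face.
Adding arcs along paths of corners therefore defines a phase $\tau_c$, which grows by $\pi$ when the direction of $c$ grows by $2\pi$.
Then $X_c=\sqrt{R_f}\cos\tau_c$ solves \eqref{prop}.
Each translation of the lattice shifts $\tau_c$ by a constant.
The half-turn symmetry of the lattice reverses translations and preserves the arcs, so this constant equals its own negative and is zero.
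Thus $X$ is periodic, and $\theta_*$ is the critical point. \hfill$\square$

\section{Conclusions}

The coordination number does not fix $T_C$ \cite{mzw}, but the highest value it allows is now known exactly for each of $z=3,4,5,6$.
In each case a single lattice attains it, and that lattice is Archimedean (Tab.~\ref{tab-max}).
For $z=5$ the maximum lies strictly below the bound \eqref{old}, so that bound cannot even be approached by enlarging the unit cell.

The theorem has a dual form.
Consider a periodic edge-to-edge tiling by strictly convex polygons with at most five sides.
Its dual graph is simple, has faces bounded by simple cycles, and has $z\le5$.
It can be drawn periodically with straight bonds \cite{mohar}.
Kramers--Wannier duality replaces the critical $\theta$ by $\pi/2-\theta$ \cite{cdc}.
Hence every such tiling satisfies
\[
k_BT_C/J\ge1/\operatorname{artanh}\tan(\pi/4-\theta_*/2)=1.7991\ldots,
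\]
with equality only for the Cairo pentagonal lattice, the dual of $(3^2,4,3,4)$.

For $z\ge7$, Proposition~\ref{equal} shows that no lattice attains \eqref{old}.
The exact supremum of $T_C$ for these $z$ remains open.

\begin{thebibliography}{99}
\bibitem{mzw} K. Malarz, M. Zborek and B. Wr\'obel, \emph{Curie temperature for an Ising model on Archimedean lattices}, arXiv:cond-mat/0506436.
\bibitem{urumov} V. Urumov, J. Phys. A {\bf 35}, 7317 (2002).
\bibitem{codello} A. Codello, J. Phys. A {\bf 43}, 385002 (2010).
\bibitem{pierre} L. Pierre, B. Bernu and L. Messio, SciPost Phys. {\bf 19}, 025 (2025).
\bibitem{li} Z. Li, \emph{Critical temperature of periodic Ising models}, arXiv:1008.3934.
\bibitem{cdc} D. Cimasoni and H. Duminil-Copin, Electron. J. Probab. {\bf 18}, no.~44 (2013); arXiv:1209.0951.
\bibitem{lis14} M. Lis, \emph{Phase transition free regions in the Ising model via the Kac--Ward operator}, arXiv:1306.2253.
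\bibitem{jb} D. N. Joseph and I. Boettcher, \emph{Exact critical-temperature bounds for two-dimensional Ising models}, arXiv:2601.02502.
\bibitem{sch} T. Sch\"urmann, \emph{Sharp asymptotic bound on the critical temperature of planar Ising ferromagnets}, arXiv:2612.42708.
\bibitem{jwb} D. N. Joseph, C. M. Walsh and I. Boettcher, \emph{Families of planar lattices with arbitrarily high $T_c$ for the ferromagnetic Ising model}, arXiv:2605.10017.
\bibitem{mercat} C. Mercat, Commun. Math. Phys. {\bf 218}, 177 (2001).
\bibitem{chelkak} D. Chelkak, \emph{Ising model and s-embeddings of planar graphs}, arXiv:2006.14559.
\bibitem{lis19} M. Lis, \emph{Circle patterns and critical Ising models}, arXiv:1712.08736.
\bibitem{cs} D. Chelkak and S. Smirnov, Invent. Math. {\bf 189}, 515 (2012).
\bibitem{klrr} R. Kenyon, W. Y. Lam, S. Ramassamy and M. Russkikh, \emph{Dimers and circle patterns}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 55} (2022).
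\bibitem{cw} D. W. Cranston and D. B. West, Discrete Math. {\bf 340}, 766 (2017).
\bibitem{gs} B. Gr\"unbaum and G. C. Shephard, \emph{Tilings and Patterns} (Freeman, New York, 1987), Sec.~2.1.
\bibitem{mohar} B. Mohar, \emph{Straight-line representations of maps on the torus and other flat surfaces}, Discrete Math. {\bf 155}, 173 (1996).
\end{thebibliography}

\end{document}
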